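\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\begin{document}

\title[Explicit non-uniqueness in the Bramson-Kalikow model]{A short proof of explicit non-uniqueness in the Bramson-Kalikow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the explicit condition for phase transition in the Bramson-Kalikow model due to Gallesco, Gallo and Takahashi. The proof follows a single chain, started from the all-plus past, and uses one algebraic identity, a second moment bound and an induction on time. It needs no coupling, no $\bar d$-distance and no exponential concentration inequality, and it works under a weaker hypothesis.
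\end{abstract}

\maketitle

\section{Introduction}

A $g$-measure is the law of a stationary chain whose transition probabilities may depend on the entire past \citep{DF37,K72}. For a continuous positive kernel on a finite alphabet such a measure always exists, and it is unique when the variations of the kernel are square summable \citep{JO03}. \citet{BK93} found the first kernel of this kind with several $g$-measures. Their argument was simplified by \citet{L00}, and their model was studied further by \citet{F15} and \citet{GT14}. Other examples of non-uniqueness appear in \citet{H06}, \citet{BHS18} and \citet{DF16}.

This note concerns the main theorem of \citet{GGT14}, which gives explicit inequalities between the parameters of the Bramson-Kalikow (BK) model that force non-uniqueness. Their proof builds several families of Markov approximations by coupling from the past. It bounds the $\bar d$-distances between them using regeneration times and a concentration inequality of \citet{CCKR07}, and concludes with a criterion proved through Ornstein's theory of finitely determined processes. We prove the same theorem, with the same constants and also under a weaker hypothesis (Theorem~\ref{theo:BK}), without any of these tools. Corollary~\ref{coro:geo} treats geometric weights.

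The proof rests on an identity (Lemma~\ref{lem:poisson}) that writes each symbol of the chain as the sum of a martingale difference, a telescoping term, and a drift coming from the long majorities. The short majorities only multiply this drift by a factor between $1$ and an explicit constant. Markov's inequality then bounds the probability that one majority is negative in terms of the same probabilities for longer majorities at earlier times. An induction on time closes the argument (Theorem~\ref{theo:criterion}).

The idea that longer majorities act as an external field on shorter ones is that of \citet{BK93}. The division of the scales into three groups by a function $r$, with the middle group replaced by its worst case, is taken from \citet{GGT14}. Second moment bounds for majorities are used in a conditionally independent setting by \citet{BHS18}. The Poisson equation behind Lemma~\ref{lem:poisson} is a classical tool for martingale approximation \citep{GL78}, for deviation bounds under Doeblin's condition \citep{GO02}, and for perturbations of Markov chains \citep{S68}. Our contribution is to solve it for the symmetric short-range part of the kernel and to apply the solution to the infinite-order chain itself. The one identity then replaces the separate estimates of the mean, of the fluctuations and of the approximation error.

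Section~\ref{sec:main} contains the definitions and statements, and Section~\ref{sec:poisson} the identity. Theorem~\ref{theo:BK} and Corollary~\ref{coro:geo} are deduced from Theorem~\ref{theo:criterion} in Section~\ref{sec:proofBK}, and Theorem~\ref{theo:criterion} is proved in Section~\ref{sec:proofcrit}.

\section{Notation, definitions and main results}\label{sec:main}

Let $A=\{-1,+1\}$, and give $\X=A^{\Z_-}$ the product topology and the coordinatewise order. We write $x=(x_0,x_{-1},\ldots)$ and, for $a\in A$, $ax=(a,x_0,x_{-1},\ldots)$. A function $\varphi$ on $\X$ is \emph{odd} if $\varphi(-x)=-\varphi(x)$, and \emph{increasing} if $\varphi(x)\le\varphi(y)$ whenever $x\le y$. Its supremum norm is $\|\varphi\|$.

Fix $\epsilon\in(0,1/2)$, an increasing sequence $(m_j)_{j\ge1}$ of positive odd integers, and positive weights $(\lambda_j)_{j\ge1}$ with sum $1$. Set
\[
\beta=1-2\epsilon,\qquad M_j(x)=\operatorname{sign}(x_0+\dots+x_{-m_j+1}),\qquad f=\beta\sum_{j\ge1}\lambda_jM_j .
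\]
The \emph{BK model} is the continuous kernel
\[
p(ax)=\frac{1+af(x)}{2}.
\]
In words, one picks $j$ with probability $\lambda_j$, and the new symbol agrees with the majority of the last $m_j$ symbols with probability $1-\epsilon$. A \emph{$p$-measure} is a probability measure $\mu$ on $\X$ such that
\begin{equation}\label{eq:pmeasure}
\int\varphi\,d\mu=\int\sum_{a\in A}p(ax)\varphi(ax)\,\mu(dx)\qquad\text{for all continuous }\varphi .
\end{equation}
Such a measure is shift invariant, as one sees by taking $\varphi$ independent of $x_0$.

Let $m_0=0$, and let $(r_k)_{k\ge1}$ be integers with $0\le r_k<k$. Define
\[
L_k=1+m_k(2\epsilon)^{-m_k}\quad(k\ge0),\qquad
\delta_k=\sum_{j>k}\lambda_j-\sum_{j=r_k+1}^{k}\lambda_j\quad(k\ge1).
\]

\begin{theo}\label{theo:BK}
Each of the following conditions implies that the BK model has multiple $p$-measures.
\begin{enumerate}[(i)]
\item For some $\alpha\in(0,\frac12-\epsilon)$ and all $k\ge1$,
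\[
\delta_k>0\qquad\text{and}\qquad m_k\ge\frac{8L_{r_k}^2}{\beta^2\delta_k^2}\,\ln\big(2^{k+1}L_{k-1}\alpha^{-1}\big).
\]
\item For all sufficiently large $k$,
\[
\delta_k>0\qquad\text{and}\qquad m_k\ge\frac{8L_{r_k}^2}{\beta^2\delta_k^2}\,\beta m_{k-1}.
\]
\end{enumerate}
\end{theo}

Part (i) is exactly Theorem~1 of \citet{GGT14}, with their index $k+1$ renamed $k$. Condition (ii) is weaker, and it places no restriction on any finite initial set of scales.

\begin{coro}\label{coro:geo}
Let $\lambda_j=(1-s)s^{j-1}$ with $s\in(1/2,1)$, and let $c>(2\epsilon)^{-2}$. If $m_{j+1}\ge c^{m_j}$ for all sufficiently large $j$, then the BK model has multiple $p$-measures.
\end{coro}

For $\epsilon=1/4$, $s=2/3$ and $m_{j+1}=c^{m_j}$, this allows every odd $m_1$ and every odd $c\ge5$. Corollary~1 of \citet{GGT14} treats this case with $m_1=217$ and $c\ge577$.

We obtain Theorem~\ref{theo:BK} from the following criterion, in which $\gamma_k$ is a proposed bound for the probability that the $k$-th majority is negative.

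\begin{theo}\label{theo:criterion}
Let $K\ge1$, and let $(\gamma_k)_{k\ge K}$ be non-negative numbers such that, for all $k\ge K$, we have $\delta_k>0$ and
\begin{equation}\label{eq:criterion}
\frac{L_{r_k}}{\delta_k}\bigg(\frac{3}{\beta\sqrt{m_k}}+2\sum_{j>k}\lambda_j\gamma_j\bigg)\le\gamma_k .
\end{equation}
Then some $p$-measure $\mu$ satisfies $\mu(M_k=-1)\le\gamma_k$ for all $k\ge K$. If $\gamma_k<1/2$ for some $k\ge K$, there are multiple $p$-measures.
\end{theo}

\section{The Poisson equation for the short majorities}\label{sec:poisson}

We will apply the next lemma with $b$ equal to a partial sum of the series defining $f$.

\begin{lemma}\label{lem:poisson}
Let $m\ge0$ be an integer and $L=1+m(2\epsilon)^{-m}$. Let $b:\X\to[-\beta,\beta]$ be odd, increasing, and a function of the $m$ most recent symbols only. Then there are continuous functions $w$ and $D$ on $\X$ with $\|w\|\le L$ and $1\le D\le L$ such that
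\begin{equation}\label{eq:identity}
a=D(x)\big(a-b(x)\big)+w(x)-w(ax)\qquad\text{for all }a\in A,\ x\in\X .
\end{equation}
\end{lemma}

\begin{proof}
If $m=0$, then $b=0$ and we take $w=0$, $D=1$. Let $m\ge1$, let $\mathcal K$ be the set of odd increasing functions of $(x_0,\ldots,x_{-m+1})$, and define
\[
Q\varphi(x)=\sum_{a\in A}\frac{1+ab(x)}{2}\,\varphi(ax).
\]
The operator $Q$ maps $\mathcal K$ into itself. Indeed, let $\varphi\in\mathcal K$. Then $Q\varphi$ depends on the same $m$ coordinates, and it is odd because $b$ and $\varphi$ are. It is increasing because increasing $x$ increases both values $\varphi(ax)$ and moves weight to the larger one, that with $a=+1$.

The weights in $Q$ are at least $\epsilon$. Hence $Q^m\varphi(x)$ is an average of the values $\varphi(z)$, $z\in A^m$, each with weight at least $\epsilon^m$. These $2^m$ values sum to zero since $\varphi$ is odd, so we may subtract $\epsilon^m$ from every weight. This gives
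\[
\|Q^m\varphi\|\le\big(1-(2\epsilon)^m\big)\|\varphi\|\qquad(\varphi\in\mathcal K).
\]
As $\|Q\varphi\|\le\|\varphi\|$ and $\|b\|\le1$, the series $w=\sum_{n\ge0}Q^nb$ converges, and
\[
w\in\mathcal K,\qquad \|w\|\le m(2\epsilon)^{-m}=L-1,\qquad w-Qw=b .
\]
Put $D(x)=1+\frac12\big[w((+1)x)-w((-1)x)\big]$. Then $D\le L$, and $D\ge1$ because $w$ is increasing. The map $a\mapsto w(ax)$ is affine with slope $D(x)-1$, and $a$ has mean $b(x)$ under the weights in $Q$. Therefore
\[
w(ax)-Qw(x)=\big(D(x)-1\big)\big(a-b(x)\big).
\]
Substituting $Qw=w-b$ gives \eqref{eq:identity}.
\end{proof}

\section{Proof of Theorem \ref{theo:BK} and Corollary \ref{coro:geo}}\label{sec:proofBK}

\begin{proof}[Proof of Theorem \ref{theo:BK}]
Condition (i) implies (ii), since for $k\ge2$
\[
\ln\big(2^{k+1}L_{k-1}\alpha^{-1}\big)\ge\ln L_{k-1}\ge-m_{k-1}\ln(1-\beta)\ge\beta m_{k-1}.
\]
Suppose that (ii) holds for all $k\ge K$, where $K\ge2$, and take $\gamma_k=4/\sqrt{\beta m_{k-1}}$. This sequence decreases to $0$, and $\sum_{j>k}\lambda_j\gamma_j\le\gamma_{k+1}\le4/(\beta\sqrt{m_k})$. So the left side of \eqref{eq:criterion} is at most
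\[
\frac{11L_{r_k}}{\beta\delta_k\sqrt{m_k}}\le\frac{11}{\sqrt{8\beta m_{k-1}}}\le\gamma_k ,
\]
by (ii) and $11<4\sqrt8$. Theorem~\ref{theo:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:geo}]
With $r_k=k-1$ we have $\delta_k=(2s-1)s^{k-1}>0$. For large $k$ we have $m_{k-1}\ge c^{m_{k-2}}\ge c^{k-2}$, so $k=o(m_{k-1})$. The lower bound on $m_k$ required in (ii) is therefore $(2\epsilon)^{-2m_{k-1}}e^{o(m_{k-1})}$, which is eventually less than $c^{m_{k-1}}$.
\end{proof}

\section{Proof of Theorem \ref{theo:criterion}}\label{sec:proofcrit}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Run the chain from the all-plus past. That is, write $\xi_t=(X_t,X_{t-1},\ldots)$, let $X_t=+1$ for $t\le0$, and let $\P(X_t=a\mid\xi_{t-1})=p(a\xi_{t-1})$ for $t\ge1$. We prove by induction on $n$ that
\begin{equation}\label{eq:claim}
\P\big(M_k(\xi_n)=-1\big)\le\gamma_k\qquad\text{for all }k\ge K .
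\end{equation}
For $n\le0$ the left side is zero. Let $n\ge1$, assume \eqref{eq:claim} at all earlier times, and fix $k\ge K$. Define
\[
b=\beta\sum_{j=1}^{r_k}\lambda_jM_j,\qquad R=\sum_{j>k}\lambda_j\mathbf 1\{M_j=-1\},
\]
and let $w$ and $D$ be given by Lemma~\ref{lem:poisson} with $m=m_{r_k}$, so that $L=L_{r_k}$. Bounding $M_j$ below by $-1$ for $r_k<j\le k$ gives $f-b\ge\beta\delta_k-2\beta R$. Since $1\le D\le L$ and $\delta_k>0$,
\[
D\cdot(f-b)\ge\beta\delta_k-2\beta LR .
\]
For $t\ge1$ put $Z_t=D(\xi_{t-1})\big(X_t-f(\xi_{t-1})\big)$. Identity \eqref{eq:identity} with $a=X_t$ and $x=\xi_{t-1}$ now yields
\begin{equation}\label{eq:step}
X_t\ge\beta\delta_k+Z_t-2\beta LR(\xi_{t-1})+w(\xi_{t-1})-w(\xi_t).
\end{equation}
For $t\le0$ put $Z_t=0$. Then \eqref{eq:step} still holds, as it reads $1\ge\beta\delta_k$.

Sum \eqref{eq:step} over $I=\{n-m_k+1,\ldots,n\}$. The terms in $w$ telescope, and on the event $\{M_k(\xi_n)=-1\}$ the sum of the left sides is negative. Hence
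\begin{equation}\label{eq:sum}
m_k\beta\delta_k\,\mathbf 1\{M_k(\xi_n)=-1\}\le2L+\Big|\sum_{t\in I}Z_t\Big|+2\beta L\sum_{t\in I}R(\xi_{t-1}).
\end{equation}
For $t\ge1$, the symbol $X_t$ has conditional mean $f(\xi_{t-1})$ and conditional variance at most $1$ given $\xi_{t-1}$. So the $Z_t$ are martingale differences with $\E Z_t^2\le L^2$. By orthogonality and the Cauchy-Schwarz inequality, $\E|\sum_{t\in I}Z_t|\le L\sqrt{m_k}$. The induction hypothesis gives $\E R(\xi_{t-1})\le\sum_{j>k}\lambda_j\gamma_j$ for $t\in I$. Taking expectations in \eqref{eq:sum} and using $2L\le2L\sqrt{m_k}$, we get
\[
\P\big(M_k(\xi_n)=-1\big)\le\frac{L}{\delta_k}\bigg(\frac{3}{\beta\sqrt{m_k}}+2\sum_{j>k}\lambda_j\gamma_j\bigg)\le\gamma_k .
\]
This proves \eqref{eq:claim}.

Let $\nu_N$ be the average of the laws of $\xi_1,\ldots,\xi_N$. By compactness of $\X$, a subsequence of $(\nu_N)$ converges weakly to some $\mu$. For $\nu_N$ the two sides of \eqref{eq:pmeasure} differ by at most $2\|\varphi\|/N$, and $p$ is continuous, so $\mu$ is a $p$-measure. Each $M_k$ is continuous, so \eqref{eq:claim} gives $\mu(M_k=-1)\le\gamma_k$ for all $k\ge K$.

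Finally, $p(-x)=p(x)$, so the image $\mu'$ of $\mu$ under $x\mapsto-x$ is also a $p$-measure. If $\gamma_k<1/2$, then $\mu(M_k=-1)<1/2<\mu'(M_k=-1)$, and $\mu\ne\mu'$.
\end{proof}

\end{document}
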